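\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max,\varepsilon}}
\newcommand{\vb}{\overline{v}}

\begin{document}
\title{Global boundedness for a doubly degenerate nutrient system with indirect consumption beyond three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We study the no-flux problem for
\begin{equation*}
\left\{
\begin{aligned}
&u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell vw,\\
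&v_t=\Delta v-vw,\\
&w_t=\Delta w-w+u
\end{aligned}
\right.
\end{equation*}
in a smooth bounded domain $\Om\subset\mathbb R^n$, which need not be convex. Huang, De-ji, Li and Wang obtained global bounded weak solutions for $n=3$ and $\alpha=2$. We construct such solutions, for data of any size, when $\alpha=2$ in the critical dimension $n=4$, and when $1\le\alpha<2$ in every dimension. For $n=3$ the whole range $1\le\alpha<\frac73$ is covered. The solutions converge exponentially to steady states, which are nonconstant if $u_0$ is continuous and nonconstant and $v_0$ has small mass. The proof compares an upper and a lower bound for the integral of $v$ over the set where $u$ is close to its maximum. It needs no a priori lower bound for $v$.

\medskip
\noindent{\bf Key words:}\ Nutrient taxis; doubly degenerate diffusion; indirect consumption; critical dimension; boundedness

\noindent{\bf MSC:}\ 35K65, 35B45, 35B40, 35K59, 92C17

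\section{Introduction}

Colonies of \emph{Bacillus subtilis} grown on agar with little nutrient develop branched shapes. Continuum descriptions of this behavior assume that the cells slow down both where they are sparse and where food is scarce (\cite{Kawasaki,Leyva}). For the cell density $u$ and the nutrient concentration $v$, this leads to
\begin{equation}\label{direct}
\left\{\begin{array}{l}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\\
v_t=\Delta v-uv,
\end{array}\right.
\end{equation}
where $\alpha=2$ is the value proposed in \cite{Leyva}. The main analytical difficulty is that an aggregate of cells depletes $v$, and thereby weakens the diffusion that could disperse it.

What is known about \eqref{direct} depends strongly on the dimension. For $n=1$ and $\alpha=2$, global solutions were constructed in \cite{WTAMS,LiWinkler}. For $n=2$, existence was shown for $1<\alpha<\frac32$ in \cite{Li}, and boundedness for $\alpha<2$ in \cite{WJDE} and for $\alpha=2$ in \cite{ZhangLi}. For $n=3$, the ranges $\frac76<\alpha<\frac{13}9$ and $\frac32<\alpha<\frac{19}{12}$ were treated in \cite{Li} and \cite{DHW}. Le \cite{Le} recently reached $1\le\alpha<\frac52-\frac n4$ in convex domains of dimension $n\in\{3,4,5\}$. For $\alpha=2$, uniqueness and a three-dimensional result for small $v_0$ can be found in \cite{WUnique}.

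In models with indirect consumption, the nutrient is degraded by a third substance which the cells produce (see \cite{Fuest} for the case of linear diffusion). The doubly degenerate version reads
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell vw,& x\in\Om,\ t>0,\\
v_t=\Delta v-vw,& x\in\Om,\ t>0,\\
w_t=\Delta w-w+u,& x\in\Om,\ t>0,\\
(uv\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\partial_\nu v=\partial_\nu w=0,& x\in\partial\Om,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0),& x\in\Om.
\end{array}\right.
\end{equation}
Huang, De-ji, Li and Wang \cite{HDLW} proved that for $n=3$, $\alpha=2$ and $\chi=1$ this problem has global bounded weak solutions, and that these stabilize. This is the only result on \eqref{sys} known to us. Its proof uses that the mass of $u$ bounds $w$ in $L^q(\Om)$ for $q<\frac n{n-2}$, and that such a bound with $q>\frac n2$ keeps $v$ away from zero on bounded time intervals. These two conditions are compatible only if $n<4$.

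We ask whether solutions remain bounded when this control of the degeneracy is lost, and whether stronger taxis is admissible when it is not. Throughout, $\Om\subset\mathbb R^n$ is a bounded domain with smooth boundary, $\chi>0$, $\ell\ge0$, and
\begin{equation}\label{alpha}
\alpha\ge1\qquad\mbox{and}\qquad
\begin{cases}
\alpha<\min\{2+\frac2n,\,1+\frac4n\}&\mbox{if }n\le3,\\
\alpha\le2&\mbox{if }n=4,\\
\alpha<2&\mbox{if }n\ge5.
\end{cases}
\end{equation}
The initial data satisfy
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0\in L^\infty(\Om),\quad u_0\ge0,\quad u_0\not\equiv0,\\
v_0,w_0\in W^{1,\infty}(\Om),\quad v_0>0\ \mbox{ and }\ w_0\ge0\ \mbox{ in }\Ob,
\end{array}\right.
\end{equation}
and, with some $K\ge1$,
\begin{equation}\label{K}
\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{W^{1,\infty}(\Om)}+\|w_0\|_{W^{1,\infty}(\Om)}\le K.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th1}
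Let $n\ge1$ and assume \eqref{alpha}. For each $K\ge1$ there is $C(K)>0$ such that for all data fulfilling \eqref{init} and \eqref{K}, problem \eqref{sys} has a global weak solution in the sense of Definition \ref{def} with
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C(K)\quad\mbox{for all }t>0.
\end{equation}
In $\Ob\times(0,\infty)$, the function $u$ is continuous and $v$ and $w$ are positive. If $u_0\in C^0(\Ob)$, then $u\in C^0(\Ob\times[0,\infty))$.
\end{theorem}

Thus the system of \cite{HDLW} has bounded solutions also in the critical dimension four. In three dimensions the exponent may be any number in $[1,\frac73)$, and every $\alpha\in[1,2)$ is admissible regardless of $n$. The constant $C(K)$ does not depend on lower bounds for $v_0$ or $\io u_0$. In contrast to \cite{HDLW}, we include $\nabla w_0$ in \eqref{K} and claim continuity at $t=0$ only for continuous $u_0$; both conditions are necessary for the respective conclusions. The case $\alpha=2$, $n\ge5$ is not settled here, and we do not claim that \eqref{alpha} is optimal.

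The stability and convergence results of \cite{HDLW} extend to the range \eqref{alpha}. For continuous $u_0$, stability holds in the uniform norm instead of that of $(W^{1,\infty}(\Om))^*$.

\begin{theorem}\label{th2}
Assume \eqref{alpha}, let $K\ge1$ and $\varrho>0$, and let $0\not\equiv u_0\in C^0(\Ob)$ be nonnegative. Then there is $\delta=\delta(K,u_0,\varrho)>0$ such that if \eqref{init}, \eqref{K} and $\io v_0\le\delta$ hold, the solution from Theorem \ref{th1} satisfies
$$\|u(\cdot,t)-u_0\|_{L^\infty(\Om)}\le\varrho\quad\mbox{for all }t>0.$$
\end{theorem}

Moreover, convergence takes place at an exponential rate.

\begin{theorem}\label{th3}
For each solution from Theorem \ref{th1} there are $u_\infty\in C^0(\Ob)$, $\lambda>0$ and $C>0$ such that
$$\|u(\cdot,t)-u_\infty\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|w(\cdot,t)-w_\infty\|_{W^{1,\infty}(\Om)}\le Ce^{-\lambda t}\quad\mbox{for all }t>0,$$
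where $-\Delta w_\infty+w_\infty=u_\infty$ in $\Om$ and $\partial_\nu w_\infty=0$ on $\partial\Om$. If $u_0\in C^0(\Ob)$ is nonconstant and $\io v_0$ is sufficiently small in terms of $K$ and $u_0$, then neither $u_\infty$ nor $w_\infty$ is constant.
\end{theorem}

To prove Theorem \ref{th1}, we let $M$ be the maximum of an approximate density $u$ up to some time. A De Giorgi iteration shows that $\iint_{\{u>3M/4\}}v$ is at least a fixed negative power of $M$ (Lemma \ref{lower}). We then bound the same integral from above by a smaller power of $M$. For $\alpha\le2$, a change of variables removes the taxis flux at the price of a source term containing $v_t$ (Lemma \ref{cacc}). When $\alpha=2$, this is the classical substitution $ue^{-\chi v}$ (see, e.g., \cite{FT}). The new source is controlled through the estimate
$$|v_t|+vw\le C(\ln M)^C\,M^{\frac12}\,v^{1-\frac2{\ln M}},$$
whose exponents do not depend on $n$ (Lemma \ref{vest}). It remains to make use of a dissipation that carries the weight $v$. If $n\le4$, then wherever $v$ is not negligible, it varies by less than any power of $M$ on balls of volume comparable to $M^{-1}$, and this yields a weighted Poincar\'e inequality (Lemma \ref{lowdim}). For general $n$ we use instead that the nutrient cannot survive where $u$ stays large, and that each increase of $u$ costs dissipation (Lemmas \ref{shift} and \ref{alldim}). The principle that consumption excludes concentration where the signal is positive also underlies the recent regularity theorem of Shi, Wang and Yang \cite{SWY} for the nondegenerate consumption system, which is proved by a different method.

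Section 2 introduces the approximate problems and collects basic estimates. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4.

\section{Preliminaries}

We use the following solution concept.

\begin{definition}\label{def}
A triple of nonnegative functions is a global weak solution of \eqref{sys} if $u$ and $\nabla v$ belong to $L^\infty_{loc}(\Ob\times[0,\infty))$, if $u^2\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$, if
$$v,w\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))$$
satisfy their equations and their initial and boundary conditions classically, and if
\begin{equation}\label{weak}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
=\int_0^\infty\!\!\io\Big\{-\frac v2\nabla u^2\cdot\nabla\varphi+\chi u^\alpha v\nabla v\cdot\nabla\varphi+\ell vw\varphi\Big\}
\end{equation}
for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$.
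\end{definition}

From now on \eqref{alpha}--\eqref{K} are assumed. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Om,\alpha,\chi,\ell$ and $K$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Om)$.

The kernel $G$ of the Neumann heat semigroup is continuous and positive on $\Ob\times\Ob\times(0,\infty)$, with $\io G(x,y,t)\,dy=1$. By \cite{EI},
\begin{equation}\label{kernel}
G+\sqrt t\,|\nabla_xG|+t|\Delta_xG|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}\quad\mbox{for }t\in(0,1].
\end{equation}
Any $x,y\in\Ob$ can be joined within $\Ob$ by a path of length at most $C|x-y|$. Since $\nabla_xG$ and $\Delta_xG$ have integral zero in $y$, it follows that
\begin{equation}\label{semi}
\|\nabla e^{t\Delta}\varphi\|_\infty+\sqrt t\,\|\Delta e^{t\Delta}\varphi\|_\infty\le C\min\big\{t^{-\frac12}\|\varphi\|_\infty,\|\nabla\varphi\|_\infty\big\}\quad\mbox{for }t\in(0,1].
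\end{equation}
We also note that if $\varphi\in C^2(\Ob)$ and $\partial_\nu\varphi=0$, then $\nabla\varphi=0$ and $\Delta\varphi\le0$ at each maximum point. On $\partial\Om$ this follows by Taylor expansion in the inward directions.

For $\eps\in(0,1)$, we regularize \eqref{sys} by replacing $u_0$ with $u_{0\eps}:=e^{\eps\Delta}u_0+\eps$.

\begin{lemma}\label{local}
There is $\Tm\in(0,\infty]$ such that the regularized problem has a classical solution $(u_\eps,v_\eps,w_\eps)$, continuous in $\Ob\times[0,\Tm)$ and smooth in $\Ob\times(0,\Tm)$, with $u_\eps>0$, $v_\eps>0$ and $w_\eps\ge0$. If $\Tm<\infty$, then $u_\eps$ is unbounded. The function $\vb(t):=\|v_\eps(\cdot,t)\|_\infty$ is nonincreasing, $m(t):=\io u_\eps(\cdot,t)$ is nondecreasing, and
\begin{equation}\label{mass}
\vb(t)\le K,\qquad \io u_0\le m(t)\le m_*:=(K+1+\ell K)|\Om|.
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 2.1]{WNARWA}. For $u,v>0$ the diffusion matrix is smooth and triangular with positive diagonal, so \cite[Sections 14 and 15]{Amann} provides a maximal solution. The comparison principle and the conservation of $\io u_\eps+\ell\io v_\eps$ give $w_\eps\ge0$ and the properties of $\vb$ and $m$.

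Suppose that $\Tm<\infty$ and that $u_\eps$ is bounded. Then the bounds of Lemma \ref{rough} below hold, and $\inf v_\eps>0$ by comparison. Since $\alpha\ge1$, we have $u_{\eps t}\ge-C_\eps(1+t^{-1/2})u_\eps$ at spatial minima, so that also $\inf u_\eps>0$. All three equations are then uniformly parabolic, the H\"older estimates of \cite{LSU} apply, and the solution can be continued by \cite{Amann}. This contradicts maximality.
\end{proof}

We omit the index $\eps$ until we pass to the limit, and often write $u(t)$ for $u(\cdot,t)$. For $t<0$ we put $\vb(t):=\vb(0)$ and $m(t):=0$. The first estimate in the next lemma is essentially that of \cite[Lemmas 2.2 and 2.3]{HDLW}. The second one remains uniform when $\io u_0$ is small.

\begin{lemma}\label{decay}
There is $\kappa=\kappa(\Om)>0$ such that, with $\lambda_0:=\kappa\io u_0$,
$$\vb(t)\le\|v_0\|_\infty e^{-\lambda_0(t-1)}\quad\mbox{for }t<\Tm,\qquad\mbox{and}\qquad\int_0^{\Tm}m(t)\sqrt{\vb(t-1)}\,dt\le C.$$
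\end{lemma}

\begin{proof}
For $t\ge1$, the positivity of $G$ gives
$$w(t)\ge\int_{t-1}^{t-\frac12}e^{(t-s)(\Delta-1)}u(s)\,ds\ge\kappa m(t-1).$$
By comparison, $\vb(t)\le\|v_0\|_\infty\exp(-\kappa\int_0^tm(s-1)\,ds)$. This proves the first claim. It also shows that $\vb(t-1)\le K\exp(-\kappa\int_0^tm(s-2)\,ds)$, and hence
$$\int_0^Tm(t-2)\sqrt{\vb(t-1)}\,dt\le\frac{2\sqrt K}\kappa\quad\mbox{for }T<\Tm.$$
The second claim follows, because $m(t)-m(t-2)$ is nonnegative and has integral at most $2m_*$ over $(0,T)$.
\end{proof}

A bound for $u$ gives the following rough information on the other components.

\begin{lemma}\label{rough}
Let $T<\Tm$ and $M\ge K$, and suppose that $u\le M$ in $\Ob\times[0,T]$. Then in $\Ob\times(0,T]$,
$$w\le M,\quad|\nabla w|+|\nabla v|\le CM,\quad|\Delta v|\le C(t^{-\frac12}+M^2),\quad|\nabla v|\le C(t^{-\frac12}+M)\vb(t-1).$$
\end{lemma}

\begin{proof}
The first bound follows by comparison. The three gradient bounds follow from \eqref{semi} and the variation-of-constants formulas started at time $(t-1)_+$. They imply $|\nabla(vw)|\le CM^2$, so that \eqref{semi} and the same formula for $v$ give the bound for $\Delta v$.
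\end{proof}

The next lemma controls $u$ for short times. It will also yield continuity at $t=0$ and Theorem \ref{th2}.

\begin{lemma}\label{profile}
In the situation of Lemma \ref{rough}, let $g\in C^2(\Ob)$ satisfy $\partial_\nu g=0$. Then for $t\le T$,
\begin{equation}\label{prof}
\|u(t)-g\|_\infty\le\|u_{0\eps}-g\|_\infty+C(M,g)\int_0^t(1+s^{-\frac12})\vb(s-1)\,ds.
\end{equation}
Moreover, there is $t_0=t_0(K)\in(0,\frac14)$ such that $\Tm>4t_0$ and $u\le K+2$ in $\Ob\times[0,4t_0]$.
\end{lemma}

\begin{proof}
We have
$$u_t=uv\Delta u+v|\nabla u|^2+(u-\chi\alpha u^{\alpha-1}v)\nabla u\cdot\nabla v-\chi u^\alpha(|\nabla v|^2+v\Delta v)+\ell vw.$$
At a spatial maximum of $\pm(u-g)$ we know that $\nabla u=\nabla g$ and $\pm\Delta u\le\pm\Delta g$. By Lemma \ref{rough}, there $\pm u_t\le C(M,g)(1+t^{-1/2})\vb(t-1)$. The functions $\max_{\Ob}\pm(u(t)-g)$ are continuous on $[0,T]$ and locally Lipschitz on $(0,T]$, so \eqref{prof} follows by integration. With $g=0$ and $M=K+2$ we obtain $u\le K+1+C\sqrt t$ as long as $t\le1$ and $u\le K+2$. Together with Lemma \ref{local}, this proves the last claim.
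\end{proof}

We close this section with a Bernstein-type estimate, a variant of Hamilton's gradient bound \cite{Hamilton}. It is essential that the constant does not depend on $\theta$.

\begin{lemma}\label{bern}
Let $\theta\in(0,\frac12]$, $\sigma\in(0,1]$ and $R:=\Ob\times[s,s+\sigma]$. Suppose that $y>0$ and $q\ge0$ are smooth in $R$, with $y_t=\Delta y-qy$ and $\partial_\nu y=0$. Then
$$\|\nabla y^\theta(s+\sigma)\|_\infty\le C(\Om)\max_R\Big\{y^\theta\big(\sigma^{-\frac12}+|\nabla q|^{\frac13}\big)\Big\}.$$
\end{lemma}

\begin{proof}
Let $\phi:=y^\theta$, $Q:=|\nabla\phi|^2$ and $p:=\frac{1-\theta}\theta\ge1$. Then
\begin{equation}\label{power}
\phi_t=\Delta\phi+p\frac{|\nabla\phi|^2}\phi-\theta q\phi.
\end{equation}
Differentiating and dropping the terms $-2|D^2\phi|^2$ and $-2\theta qQ$, we find
$$Q_t\le\Delta Q+2p\frac{\nabla\phi\cdot\nabla Q}\phi-2p\frac{Q^2}{\phi^2}+\phi\sqrt Q\,|\nabla q|.$$
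Since $\partial_\nu\phi=0$, we have $\partial_\nu Q\le c_\Om Q$ on $\partial\Om$ by \cite[Lemma 4.2]{MS}. Fix $\zeta\in C^2(\Ob)$ with $\partial_\nu\zeta\le-c_\Om-1$ and put $P:=(t-s)e^\zeta Q$. We may assume that $\max_RP>0$. At a maximum point we then have $t>s$, and $x\in\Om$ because otherwise $\partial_\nu P<0$. At this point, therefore,
$$\nabla Q=-Q\nabla\zeta,\qquad\Delta Q\le CQ,\qquad Q_t\ge-\frac Q{t-s}.$$
Inserting this and dividing by $pQ$, we obtain for $\xi:=\sqrt Q/\phi$ that
$$2\xi^2\le\frac1{t-s}+C+C\xi+\frac{|\nabla q|}\xi.$$
Hence $\xi^2\le C((t-s)^{-1}+|\nabla q|^{2/3})$, so that $P\le C\phi^2(1+\sigma|\nabla q|^{2/3})$ at the maximum point. Since $Q(s+\sigma)\le C\sigma^{-1}\max_RP$, the claim follows.
\end{proof}

\section{Global boundedness}

We fix $\eps\in(0,1)$ and $T\in(0,\Tm)$, and set
$$M:=\max_{\Ob\times[0,T]}u,\qquad L:=\ln M,\qquad\theta:=\frac1L,\qquad N:=16(n+1)+1.$$
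Our goal is the bound $M\le C$. In Lemmas \ref{lower}--\ref{alldim} we may therefore assume that $M$ exceeds a large constant depending only on $\Om,\alpha,\chi,\ell$ and $K$. In particular, $T>4t_0$, $\theta\le\frac18$ and $K^\theta\le2$. We write
$$A\lesssim B\qquad\mbox{if}\qquad A\le CL^CB.$$
The symbol $\iint$ denotes integration over $\Om\times(0,T)$, or over the indicated subset of it.

We first show that the set where $u$ is close to $M$ cannot carry too little nutrient.

\begin{lemma}\label{lower}
We have $\displaystyle\iint_{\{u>3M/4\}}v\ge M^{1-N}$.
\end{lemma}

\begin{proof}
Let $t\in[2t_0,T]$ and $H(s):=e^{(s-t+2t_0)\Delta}v(t-2t_0)$. Since $0\le w\le M$, we have $e^{-M}H\le v\le H$ for $s\in[t-2t_0,t]$. For $s\in[t-t_0,t]$, the function $H$ lies between $c\io v(t-2t_0)$ and $C\io v(t-2t_0)$. Thus $\max v\le Ce^M\min v$ on $\Ob\times[t-t_0,t]$. Lemma \ref{bern} with exponent $\frac1M$ and $q=w$, together with $|\nabla w|\le CM$, now gives
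\begin{equation}\label{loggrad}
|\nabla v|\le CM^{\frac43}v\le M^2v\quad\mbox{in }\Ob\times[2t_0,T].
\end{equation}

For $j\ge0$ let $l_j:=(\frac78-2^{-j-3})M$, $g_j:=(u-l_j)_+$ and $Y_j:=\iint_{\{u>l_j\}}v$. By Lemma \ref{profile}, $g_j=0$ for $t\le4t_0$. We test the first equation by $g_j$ and use $\alpha<4$ and Lemma \ref{rough} to get
$$\frac d{dt}\io g_j^2+\io uv|\nabla g_j|^2\le\int_{\{u(t)>l_j\}}\big(\chi^2u^{2\alpha-1}|\nabla v|^2+2\ell uw\big)v\le CM^9\int_{\{u(t)>l_j\}}v.$$
In view of \eqref{loggrad}, this implies
$$\sup_{t\le T}\io g_j^2+\int_0^T\|\sqrt v\,g_j\|_{W^{1,2}(\Om)}^2\,dt\le CM^9Y_j.$$
On $\{u>l_{j+1}\}$ we have $g_j\ge2^{-j}$, so that $|\{u(t)>l_{j+1}\}|\le C4^jM^9Y_j$. By the H\"older and Sobolev inequalities,
$$Y_{j+1}\le4^j\int_0^T\|\sqrt v\,g_j\|_{L^{2+2/n}(\Om)}^2\,|\{u(t)>l_{j+1}\}|^{\frac1{n+1}}\,dt\le16^jM^{15}Y_j^{1+\frac1{n+1}}.$$
Suppose that $Y_0<M^{1-N}$. Then $Y_0\le M^{-15(n+1)}16^{-(n+1)^2}$ because $M$ is large, and induction gives $Y_j\le16^{-(n+1)j}Y_0\to0$. As $v>0$, this means that $u\le\frac78M$, contrary to the definition of $M$.
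\end{proof}

The corresponding upper bound requires sharper pointwise estimates. The next lemma says that $w$ can be much larger than $\sqrt M$ only where the nutrient is almost exhausted.

\begin{lemma}\label{west}
In $\Ob\times(0,T]$ we have $v^{2\theta}w\lesssim M^{\frac12}$ and $v^{3\theta}|\nabla w|\lesssim M^{\frac34}$.
\end{lemma}

\begin{proof}
Let $W:=w+M^{1/2}$. We first show that
\begin{equation}\label{BW}
|\nabla w|\le BW,\qquad\mbox{where }B:=c_1LM^{\frac14}
\end{equation}
with a constant $c_1\ge1$. Put $\sigma:=M^{-1/2}$. For $t\le\sigma$, \eqref{semi} gives $|\nabla w|\le C+CM\sqrt\sigma\le CM^{3/4}$, which is enough. For $t>\sigma$ let $y(s):=1+e^{s\Delta}w(t-\sigma)$. Then $1\le y^\theta\le(M+1)^\theta\le C$, and Lemma \ref{bern} on $[\frac\sigma2,\sigma]$ with $q=0$ gives $|\nabla y(\sigma)|\le CLM^{1/4}y(\sigma)$. In the identity
$$w(t)=e^{-\sigma}(y(\sigma)-1)+\int_{t-\sigma}^te^{(t-s)(\Delta-1)}u(s)\,ds,$$
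the integral is nonnegative, so that $y(\sigma)\le1+ew(t)$. The gradient of the integral is at most $CM^{3/4}$ by \eqref{semi}. This proves \eqref{BW}.

Now consider $P:=\ln v+\sqrt W/B$, which satisfies $\partial_\nu P=0$ and
$$P_t-\Delta P=|\nabla\ln v|^2-w+\frac{u-w}{2B\sqrt W}+\frac{|\nabla w|^2}{4BW^{3/2}}.$$
Suppose that its maximum over $\Ob\times[0,T]$ is attained at a positive time. There $\nabla P=0$, so $|\nabla\ln v|^2=|\nabla w|^2/(4B^2W)\le W/4$ by \eqref{BW}. Using $u\le M$ and $B^2\ge M^{1/2}$, we obtain
$$0\le-\frac34W+2B^2+\frac14B\sqrt W,$$
which forces $\sqrt W\le2B$ at that point. At $t=0$ the latter inequality holds everywhere. Hence $P\le\ln K+2$, that is,
$$v\le e^2K\,e^{-\sqrt W/B}\quad\mbox{in }\Ob\times[0,T].$$
It follows that $v^\theta\sqrt W\le C\sqrt We^{-\sqrt W/(BL)}\le CBL$. Together with \eqref{BW}, this gives both claims.
\end{proof}

Consequently, up to logarithmic factors, $v$ varies on the length scale $M^{-1/4}$ and the time scale $M^{-1/2}$, whatever the dimension.

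\begin{lemma}\label{vest}
In $\Ob\times[2t_0,T]$ we have
$$|\nabla v|\lesssim M^{\frac14}v^{1-\theta}\qquad\mbox{and}\qquad b:=|v_t|+vw\lesssim M^{\frac12}v^{1-2\theta}.$$
\end{lemma}

\begin{proof}
Let $\phi:=v^\theta\le2$. By Lemma \ref{west}, and by Lemma \ref{bern} with $q=w$ and $\sigma=\frac{t_0}2$, there is $\Gamma$ with $M^{1/4}\le\Gamma\lesssim M^{1/4}$ such that
\begin{equation}\label{Gamma}
|\nabla\phi|\le\Gamma,\qquad\phi^2w\le\Gamma^2,\qquad\phi^3|\nabla w|\le\Gamma^3\qquad\mbox{in }\Ob\times[t_0,T].
\end{equation}
This gives the bounds for $\nabla v$ and $vw$, and it remains to estimate $\Delta v$.

By \eqref{power} with exponent $2\theta$,
$$|(\partial_t-\Delta)\phi^2|=\big|(2L-4)|\nabla\phi|^2-2\theta w\phi^2\big|\le2L\Gamma^2.$$
Let $t_0\le s<t\le\min\{s+1,T\}$ and $H:=(e^{(t-s)\Delta}\phi^2(s))(x)$. Then $|\phi^2(x,t)-H|\le2L\Gamma^2(t-s)$. The triangle inequality in $L^2(G(x,y,t-s)\,dy)$, together with \eqref{kernel} and \eqref{Gamma}, gives $|\sqrt H-\phi(x,s)|\le C\Gamma\sqrt{t-s}$. Therefore
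\begin{equation}\label{parlip}
|\phi(y,s)-\phi(x,t)|\le\Lambda\big(|x-y|+\sqrt{t-s}\big)\quad\mbox{for }x,y\in\Ob,
\end{equation}
where $\Lambda:=C\sqrt L\,\Gamma\ge\Gamma$.

Fix $(x,t)\in\Ob\times[2t_0,T]$ and put $r:=\theta\phi(x,t)/\Lambda$, so that $r^2\le t_0$. For $s\in[t-r^2,t]$, \eqref{parlip} shows that $\phi(y,s)\le\phi(x,t)\{1+\theta(1+|x-y|/r)\}$. Hence
$$\phi^p(y,s)\le\phi^p(x,t)\,e^{1+|x-y|/r}\quad\mbox{for }0\le p\le L.$$
Since $v=\phi^L$, \eqref{Gamma} gives $|\nabla v|\le L\Gamma\phi^{L-1}$ and $|\nabla(vw)|\le L^3\Gamma^3\phi^{L-3}$. Thus
\begin{equation}\label{localgrad}
r|\nabla v(y,s)|+r^3|\nabla(vw)(y,s)|\le Cv(x,t)\,e^{|x-y|/r}.
\end{equation}
If a function $F$ satisfies $|\nabla F(y)|\le e^{|x-y|/r}$ for all $y$, then $|F(y)-F(x)|\le C|x-y|e^{C|x-y|/r}$. By \eqref{kernel}, for $0<\sigma\le r^2$ we then have
$$|(\Delta e^{\sigma\Delta}F)(x)|=\Big|\io\Delta_xG(x,y,\sigma)\big(F(y)-F(x)\big)\,dy\Big|\le C\sigma^{-\frac12}.$$
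We apply this, using \eqref{localgrad}, to both terms in
$$\Delta v(t)=\Delta e^{r^2\Delta}v(t-r^2)-\int_0^{r^2}\Delta e^{\sigma\Delta}(vw)(t-\sigma)\,d\sigma,$$
and conclude that $|\Delta v(x,t)|\le Cr^{-2}v(x,t)\lesssim M^{1/2}v^{1-2\theta}(x,t)$.
\end{proof}

We now introduce the variable whose level sets will be estimated. If $\alpha>2$, let $z:=u$. If $\alpha\le2$, define $z$ by
\begin{equation}\label{z}
\int_u^z\xi^{1-\alpha}\,d\xi=\chi(K-v).
\end{equation}
In the latter case $\xi^{1-\alpha}\ge\xi^{-1}$ for $\xi\ge1$. So in both cases $u\le z\le e^{\chi K}\max\{u,1\}$. For $k\in[\frac12,\frac34]$ we put
$$f:=\Big(\frac zM-k\Big)_+,\qquad E:=\{f>0\},\qquad E(t):=\{f(t)>0\},\qquad X=X(k):=\iint_Ev.$$
All constants below are independent of $k$. With $c_0:=\frac12e^{-\chi K}$ we have
\begin{equation}\label{fprop}
0\le f\le C,\qquad u\ge c_0M\ \mbox{ on }E,\qquad f=0\ \mbox{ for }t\le4t_0,
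\end{equation}
and we extend $f$ by zero to negative times. Since $u\ge1$ on $E$, Lemma \ref{decay} gives
\begin{equation}\label{Esize}
\iint_E\sqrt{\vb(t-1)}\le C,\qquad\mbox{and in particular}\qquad X\le C.
\end{equation}
Let $\eta:=M^{-4N-8}$, and note that $\eta^\theta=e^{-4N-8}$ does not depend on $M$. We have $v^{1-2\theta}\le Cv$ where $v>\eta$, and $v^{1-2\theta}\le\eta^{1/4}\sqrt v$ elsewhere. Hence \eqref{Esize} implies
\begin{equation}\label{tiny}
\iint_Ev^{1-2\theta}\le C(X+\eta^{\frac14})\qquad\mbox{and}\qquad\iint_{E\cap\{v\le\sqrt\eta\}}v\le C\eta^{\frac14}.
\end{equation}
Our aim is to find $\gamma=\gamma(n,\alpha)>0$ such that
\begin{equation}\label{star}
\iint vf^2\le M^{-\gamma}X+M^{-N}.
\end{equation}
The starting point is an energy inequality in which the level may depend on $x$.

\begin{lemma}\label{cacc}
Let $\alpha\le2$ and $0\le s<s'\le T$. Let $a$ and $\omega$ be Lipschitz functions on $\Ob$ with $a\ge f(s)$ and $0\le\omega\le1$. Then
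\begin{equation}\label{cacc1}
\begin{split}
&\io\omega^2(f(s')-a)_+^2+M\int_s^{s'}\!\!\int_{\{f(t)>a\}}\omega^2v|\nabla f|^2\\
&\qquad\le C\int_s^{s'}\!\!\int_{E(t)}\Big\{Mv\big(\omega^2|\nabla a|^2+|\nabla\omega|^2\big)+M^{\alpha-2}b\Big\}.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{energy}
M\iint v|\nabla f|^2+M^{\alpha-2}\iint_Eb\lesssim M^{\alpha-\frac32}(X+\eta^{\frac14}).
\end{equation}
\end{lemma}

\begin{proof}
For $z\ge\frac M2$ and $0\le v\le K$, \eqref{z} determines $u=U(z,v)$ as a smooth function with
$$e^{-\chi K}z\le U\le z,\qquad U_z=(U/z)^{\alpha-1}\in[c,1],\qquad U_v=\chi U^{\alpha-1}.$$
On $E$, the flux in the first equation therefore equals $uv(\nabla u-U_v\nabla v)=uvU_z\nabla z$, where $cMv\le uvU_z\le Mv$ by \eqref{fprop}.

Let $A:=M(k+a)$, so that $(z-A)_+=M(f-a)_+$, and define
$$\mathcal E:=\int_A^{\max\{z,A\}}U_z(\xi,v)(\xi-A)\,d\xi.$$
Then $c(z-A)_+^2\le\mathcal E\le(z-A)_+^2$, and $\mathcal E=0$ at time $s$. Differentiating and integrating by parts in $\xi$, we find
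$$\mathcal E_t=u_t(z-A)_+-v_t\int_A^{\max\{z,A\}}U_v(\xi,v)\,d\xi\le u_t(z-A)_++CM^\alpha|v_t|.$$
We test the first equation by $\omega^2(z-A)_+$. Since $\ell vw(z-A)_+\le CM^\alpha vw$, this gives
$$\frac1{M^2}\frac d{dt}\io\omega^2\mathcal E+\int_{\{f(t)>a\}}uvU_z\,\nabla f\cdot\nabla\big(\omega^2(f-a)\big)\le CM^{\alpha-2}\int_{E(t)}b.$$
By Young's inequality, on $\{f>a\}$ we have
$$\nabla f\cdot\nabla\big(\omega^2(f-a)\big)\ge\frac12\omega^2|\nabla f|^2-\omega^2|\nabla a|^2-4f^2|\nabla\omega|^2.$$
An integration in time proves \eqref{cacc1}. For \eqref{energy}, take $s=0$, $s'=T$, $a=0$ and $\omega=1$, and use Lemma \ref{vest} and \eqref{tiny}.
\end{proof}

We can now prove \eqref{star} for $\alpha\ge2$. This includes the critical case $n=4$, $\alpha=2$.

\begin{lemma}\label{lowdim}
If $\alpha\ge2$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
By \eqref{alpha} we have $n\le4$. Let $\mu:=M^{1-2/n}$ if $n\in\{3,4\}$, and $\mu:=L$ if $n\le2$. From \eqref{kernel} and \eqref{mass}, splitting the integral at $s=M^{-2/n}$, we obtain
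\begin{equation}\label{wmu}
w\le K+\int_0^\infty e^{-s}\min\big\{M,C(1+s^{-\frac n2})\big\}\,ds\le C\mu.
\end{equation}
Put $\sigma:=\sqrt L\,M^{-2/n}\le t_0$. Because $n\le4$, we have $\sigma\mu\le C\sqrt L$. Fix $t\in[4t_0,T]$ and let $H:=e^{\sigma\Delta}v(t-\sigma)$. By comparison, $e^{-C\sqrt L}H\le v(t)\le H\le K$, and so $|v^\theta(t)-H^\theta|\le CL^{-1/2}$. Lemma \ref{bern} with $q=0$ gives $|\nabla H^\theta|\le C\sigma^{-1/2}$. Hence
\begin{equation}\label{osc}
|v^\theta(x,t)-v^\theta(y,t)|\le CL^{-\frac14}\big(1+M^{\frac1n}|x-y|\big)\quad\mbox{for }x,y\in\Ob.
\end{equation}

Since $\Om$ is smooth, there is $c_1\ge1$ with the following property. For $x\in\Ob$ and small $r>0$, the sets $B:=\Om\cap B_r(x)$ and $B^*:=\Om\cap B_{c_1r}(x)$ satisfy $|B|\ge cr^n$, and the Poincar\'e inequality
\begin{equation}\label{poinc}
\int_B\varphi^2\le Cr^2\int_{B^*}|\nabla\varphi|^2
\end{equation}
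holds whenever $\varphi\in W^{1,2}(\Om)$ vanishes on at least half of $B$. By \eqref{mass} and \eqref{fprop}, $|E(t)|\le C/M$. We can therefore choose $r=c_2M^{-1/n}$, with a constant $c_2$, so that \eqref{poinc} applies to $f(t)$ on every such $B$.

If $B$ contains a point where $v(t)>\eta$, then $v^\theta>e^{-4N-8}$ at that point, and \eqref{osc} gives
$$\sup_{B^*}v(t)\le(1+CL^{-\frac14})^L\inf_{B^*}v(t)\le e^{CL^{3/4}}\inf_{B^*}v(t).$$
On these sets we may thus insert the weight $v$ into \eqref{poinc}, at the cost of the factor $e^{CL^{3/4}}$. We cover $\Om$ by sets $B$ for which the $B^*$ have bounded overlap, sum, and integrate in time. The sets on which $v(t)\le\eta$ are handled by \eqref{tiny}. The result is
\begin{equation}\label{wpoinc}
\iint vf^2\le e^{CL^{3/4}}M^{-\frac2n}\iint v|\nabla f|^2+C\eta^{\frac14}.
\end{equation}
Here $e^{CL^{3/4}}$ grows more slowly than any positive power of $M$, and $\eta^{1/4}=M^{-N-2}$. If $\alpha=2$, then \eqref{energy} and \eqref{wpoinc} give \eqref{star} with $\gamma=\frac12$.

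Now let $\alpha>2$, so that $n\le3$ and $Mf=(u-kM)_+$. By \eqref{semi}, \eqref{wmu} and Lemma \ref{rough},
$$\|\Delta v(t)\|_\infty\le C+C\int_0^{t_0}\min\{M^2s^{-\frac12},\mu s^{-1}\}\,ds\le CL\mu\quad\mbox{for }t\in[2t_0,T].$$
Testing the first equation by $Mf$ and integrating by parts twice in the taxis term, we get
\begin{align*}
\frac{M^2}2\frac d{dt}\io f^2+M^2\io uv|\nabla f|^2
&=-\frac\chi{\alpha+1}\io\big(u^{\alpha+1}-(kM)^{\alpha+1}\big)_+\big(|\nabla v|^2+v\Delta v\big)\\
&\quad+\ell M\io vwf\\
&\le CL\mu M^{\alpha+1}\int_{E(t)}v.
\end{align*}
Hence $\iint v|\nabla f|^2\lesssim M^{\alpha-2+(1-2/n)_+}X$. For $n\le3$, the upper bound in \eqref{alpha} says precisely that $\alpha-2+(1-\frac2n)_+<\frac2n$. So \eqref{star} again follows from \eqref{wpoinc}.
\end{proof}

For $n\ge5$ the argument for \eqref{osc} is not available. We replace it by an argument in time. The first step is a one-sided estimate for time translates, in the spirit of Alt and Luckhaus \cite{AL}.

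By Lemma \ref{vest}, $|v_t|\lesssim M^{1/2}(v+\eta)^{1-2\theta}\lesssim M^{1/2}(v+\eta)$ for $t\ge2t_0$. We can therefore fix $\tau$ with
$$\tau\le M^{-\frac12}\le t_0\qquad\mbox{and}\qquad\tau^{-1}\lesssim M^{\frac12}$$
such that for $2t_0\le s\le t\le\min\{s+\tau,T\}$,
\begin{equation}\label{slow}
v(t)+\eta\le\frac54\big(v(s)+\eta\big),\qquad\mbox{and hence}\qquad v(t)\le2v(s)\ \mbox{ on }\{v(t)>\eta\}.
\end{equation}

\begin{lemma}\label{shift}
Let $\alpha\le2$. Then
$$D:=\sup_{0<h\le\tau}\iint_{\{v>\eta\}}\big(f(t)-f(t-h)\big)_+^2\lesssim M^{\alpha-2}X+M\eta^{\frac14}.$$
\end{lemma}

\begin{proof}
Fix $h\in(0,\tau]$. By \eqref{fprop}, only times $t=s+h$ with $s\in[3t_0,T-h]$ contribute. For each such $s$ we apply \eqref{cacc1} with
$$s':=s+h,\qquad a:=f(s),\qquad\omega:=\Big(\frac{v(s)}{v(s)+\eta}\Big)^{\frac12}.$$
By \eqref{slow}, $\omega^2\ge\frac13$ on $\{v(s+h)>\eta\}$, and $\omega^2v(t)\le2v(s)$ for $t\in[s,s+h]$. For these $t$, \eqref{slow} and Lemma \ref{vest} also give
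\begin{align*}
v(t)|\nabla\omega|^2&=\frac{v(t)\,\eta^2|\nabla v(s)|^2}{4v(s)(v(s)+\eta)^3}
\le\Big(\frac\eta{v(s)+\eta}\Big)^2\frac{|\nabla v(s)|^2}{v(s)}\\
&\lesssim\Big(\frac\eta{v(s)}\Big)^{\frac14}M^{\frac12}v^{\frac34}(s)\le M^{\frac12}\eta^{\frac14}\sqrt{\vb(t-1)}.
\end{align*}
Therefore
\begin{align*}
\int_{\{v(s+h)>\eta\}}\big(f(s+h)-f(s)\big)_+^2&\lesssim\tau M\io v(s)|\nabla f(s)|^2\\
&\quad+\int_s^{s+h}\!\!\int_{E(t)}\Big\{M^{\frac32}\eta^{\frac14}\sqrt{\vb(t-1)}+M^{\alpha-2}b\Big\}.
\end{align*}
We integrate over $s$. By Fubini's theorem and \eqref{Esize},
$$D\lesssim\tau\Big\{M\iint v|\nabla f|^2+M^{\frac32}\eta^{\frac14}+M^{\alpha-2}\iint_Eb\Big\}.$$
The claim follows from \eqref{energy} and $\tau\le M^{-1/2}$.
\end{proof}

The second step uses a function of $v$ and $w$ which is absorbed on $E$ at a rate of order $\theta\sqrt M$, even where $w$ is still small.

\begin{lemma}\label{alldim}
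If $\alpha<2$, then \eqref{star} holds for every $n\ge1$, with $\gamma=\frac{2-\alpha}2$.
\end{lemma}

\begin{proof}
Let
$$y:=\Phi(v,w):=v^{1+\theta}(1+\vartheta),\qquad\mbox{where }\vartheta:=\theta e^{-w/\sqrt M}\in(0,\theta].$$
The function $\Phi$ is convex on $(0,\infty)\times[0,\infty)$, because $\Phi_{vv}>0$ and
$$\Phi_{vv}\Phi_{ww}-\Phi_{vw}^2=\frac{(1+\theta)v^{2\theta}}M\,\vartheta(\theta-\vartheta)\ge0.$$
Consequently,
$$y_t-\Delta y\le-vw\Phi_v+(u-w)\Phi_w\le-v^{1+\theta}\Big(w+\frac{\vartheta u}{\sqrt M}\Big).$$
On $E$ we have $u\ge c_0M$, and $\xi+c_0\theta e^{-\xi}\ge c_0\theta$ for $\xi\ge0$. Taking $\xi=w/\sqrt M$, we obtain
\begin{equation}\label{absorb}
y_t-\Delta y\le-c_0\theta\sqrt M\,v^{1+\theta}\,{\bf1}_E,\qquad\partial_\nu y=0.
\end{equation}

Put
$$\psi:=\Big(\ln\frac y{4\eta}\Big)_+,\qquad\Psi:=\int_0^y\Big(\ln\frac\xi{4\eta}\Big)_+d\xi\le y\psi,\qquad F(t):=\frac1\tau\int_0^\tau f(t-h)\,dh.$$
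Since $y\le4v$, we have $\psi\le CL$, and $\psi=0$ where $v\le\eta$. Where $v>\sqrt\eta$, we have $y\ge v^{1+\theta}\ge cv\ge c\sqrt\eta$, and so $\psi\ge1$ because $M$ is large.

We multiply \eqref{absorb} by $\psi F^2$ and integrate. Here $\psi y_t=\Psi_t$, $F=0$ for $t\le4t_0$, and
$$\io\psi F^2\Delta y=-\int_{\{y(t)>4\eta\}}F^2\frac{|\nabla y|^2}y-2\io\psi F\nabla F\cdot\nabla y\le\io y\psi^2|\nabla F|^2.$$
After dropping the nonnegative term $\io(\Psi F^2)(T)$, we arrive at
$$c_0\theta\sqrt M\iint_Ev^{1+\theta}\psi F^2\le\iint y\psi^2|\nabla F|^2+2\iint y\psi F(F_t)_+.$$
Now $F_t=\tau^{-1}(f(t)-f(t-\tau))$ and $\tau^{-1}\lesssim\sqrt M$. Using \eqref{tiny} on $\{v\le\sqrt\eta\}$, we find that $I:=\iint_EvF^2$ satisfies
\begin{equation}\label{I}
I\lesssim M^{-\frac12}\iint_{\{v>\eta\}}v|\nabla F|^2+\iint_{\{v>\eta\}}vF\big(f(t)-f(t-\tau)\big)_++\eta^{\frac14}.
\end{equation}
By Jensen's inequality and \eqref{slow}, the first integral in \eqref{I} is at most $2\iint v|\nabla f|^2$. The integrand of the second vanishes outside $E$, so this integral is at most $\sqrt{KID}$. Young's inequality, \eqref{energy} and Lemma \ref{shift} thus give
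$$I\lesssim M^{\alpha-2}X+M\eta^{\frac14}.$$
Finally, $f(t)\le F(t)+\frac1\tau\int_0^\tau(f(t)-f(t-h))_+\,dh$. We use this on $E\cap\{v>\eta\}$ and \eqref{tiny} on the rest of $E$, and get
$$\iint vf^2\le2I+2KD+C\eta^{\frac14}\lesssim M^{\alpha-2}X+M^{-N-1}.$$
Since $\alpha<2$, this implies \eqref{star} for large $M$.
\end{proof}

Finitely many applications of \eqref{star} now bound $M$.

\begin{lemma}\label{sup}
There is $M_*=M_*(K)\ge K$ such that for all $\eps\in(0,1)$ we have $\Tm=\infty$ and $u_\eps\le M_*$ in $\Ob\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $T<\Tm$, and suppose that $M$ is so large that the preceding lemmas apply. Fix the smallest integer $J\ge N/\gamma$, and let $k_j:=\frac12+\frac j{4J}$ for $0\le j\le J$. By Lemmas \ref{lowdim} and \ref{alldim}, \eqref{star} holds with $k=k_j$. Hence
$$X(k_{j+1})\le16J^2\big(M^{-\gamma}X(k_j)+M^{-N}\big)\quad\mbox{for }0\le j<J.$$
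Since $X(k_0)\le C$ by \eqref{Esize}, it follows that $X(\frac34)\le CM^{-N}$. As $z\ge u$, Lemma \ref{lower} gives
$$M^{1-N}\le\iint_{\{u>3M/4\}}v\le X(\tfrac34)\le CM^{-N},$$
that is, $M\le C$. This bound is independent of $T$ and $\eps$, so $\Tm=\infty$ by Lemma \ref{local}.
\end{proof}

To obtain compactness we rescale time as in \cite{WTAMS,HDLW}. We restore the index $\eps$.

\begin{lemma}\label{holder}
For each $t_1>0$ there are $\beta\in(0,1)$ and $C_1>0$, depending on $t_1$ and the initial data but not on $\eps$, such that
$$|u_\eps(x,t)-u_\eps(y,t')|\le C_1\Big\{|x-y|^2+\int_t^{t'}e^{-\lambda_0s}\,ds\Big\}^{\frac\beta2}\quad\mbox{for }x,y\in\Ob\mbox{ and }t'\ge t\ge t_1.$$
\end{lemma}

\begin{proof}
Since $w_\eps\le M_*$, comparison gives
\begin{equation}\label{vlow}
v_\eps(t)\ge e^{-M_*t}\min_{\Ob}v_0\quad\mbox{for }t\ge0,
\end{equation}
as well as $e^{-M_*}e^\Delta v_\eps(t-1)\le v_\eps(t)\le e^\Delta v_\eps(t-1)$ for $t\ge1$. The kernel $G(\cdot,\cdot,1)$ lies between two positive constants. Hence $a_\eps:=v_\eps/\vb$ satisfies $c_1\le a_\eps\le1$ in $\Ob\times[0,\infty)$, with $c_1>0$ independent of $\eps$. In the time variable $S=S_\eps(t):=\int_0^t\vb$, the first equation becomes
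$$\partial_Su_\eps=\nabla\cdot(a_\eps u_\eps\nabla u_\eps+B_\eps)+\ell a_\eps w_\eps,\qquad B_\eps:=-\chi a_\eps u_\eps^\alpha\nabla v_\eps,$$
with zero flux on $\partial\Om$. The solution and the source are uniformly bounded, and $|B_\eps|\le C\sqrt{u_\eps}$.

By \cite[Theorem 1.3]{PV}, bounded solutions of such a problem are H\"older continuous on $\Ob\times[S_1,S_2]$ for $0<S_1<S_2$. The exponent and the norm depend only on $\Om$, on the bounds just listed, on a positive lower bound for $S_1$ and on an upper bound for $S_2$. Uniformly in $\eps$, $S_\eps(t_1)$ is bounded below by \eqref{vlow}, and $S_\eps(\infty)$ is bounded above by Lemma \ref{decay}. That lemma also gives $S_\eps(t')-S_\eps(t)\le C\int_t^{t'}e^{-\lambda_0s}\,ds$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{sup} and \ref{rough}, the approximate solutions satisfy \eqref{bound}. Lemma \ref{holder} and parabolic Schauder estimates \cite{LSU} bound first $w_\eps$ and then $v_\eps$ in $C^{2+\beta,1+\beta/2}(\Ob\times[t_1,t_2])$ for all $0<t_1<t_2$, with some $\beta=\beta(t_1)$. The variation-of-constants formulas give
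$$\|v_\eps(t)-v_0\|_\infty+\|w_\eps(t)-w_0\|_\infty\le C\sqrt t\quad\mbox{for }t\le1.$$
Testing the first equation by $u_\eps$ bounds $\int_0^T\io u_\eps v_\eps|\nabla u_\eps|^2$ for each $T>0$. By \eqref{vlow}, $\nabla u_\eps^2$ is therefore bounded in $L^2(\Om\times(0,T))$.

Along a sequence $\eps_j\searrow0$ we thus have
\begin{align*}
u_\eps&\to u&&\mbox{in }C^0_{loc}(\Ob\times(0,\infty)),\\
(v_\eps,w_\eps)&\to(v,w)&&\mbox{in }C^0_{loc}(\Ob\times[0,\infty))\cap C^{2,1}_{loc}(\Ob\times(0,\infty)),\\
\nabla u_\eps^2&\rightharpoonup\nabla u^2&&\mbox{in }L^2_{loc}(\Ob\times[0,\infty)).
\end{align*}
Since also $u_{0\eps}\to u_0$ in $L^1(\Om)$, these convergences and the uniform bounds allow us to pass to the limit in \eqref{weak}. The limit is a global weak solution satisfying \eqref{bound}. Positivity of $v$ follows from \eqref{vlow}. Positivity of $w$ follows from its variation-of-constants formula and $\io u(t)\ge\io u_0>0$.

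Now let $u_0\in C^0(\Ob)$, so that $u_{0\eps}\to u_0$ uniformly. From \eqref{prof} and Lemma \ref{decay} we obtain
\begin{equation}\label{proflim}
\|u(t)-u_0\|_\infty\le2\|u_0-g\|_\infty+C(K,g)\|v_0\|_\infty\int_0^t(1+s^{-\frac12})e^{-\lambda_0(s-2)}\,ds
\end{equation}
for all $t>0$ and all $g\in C^2(\Ob)$ with $\partial_\nu g=0$. The first term can be made arbitrarily small by taking $g=e^{\sigma\Delta}u_0$ with small $\sigma>0$. Hence $u(t)\to u_0$ uniformly as $t\searrow0$.
\end{proof}

\section{Large time behavior}

Both remaining theorems follow from the estimates already obtained.

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $g$ in \eqref{proflim} with $\|u_0-g\|_\infty\le\frac\varrho4$. The integral in \eqref{proflim} is bounded uniformly in $t$, in terms of $\lambda_0=\kappa\io u_0$. By the Gagliardo--Nirenberg inequality and \eqref{K}, $\|v_0\|_\infty\le C(\io v_0)^{1/(n+1)}$. Therefore
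$$\|u(t)-u_0\|_\infty\le\frac\varrho2+C(K,u_0,\varrho)\,\delta^{\frac1{n+1}}\quad\mbox{for all }t>0,$$
and it suffices to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
In this proof, constants may depend on the initial data. Letting $\eps_j\searrow0$ in Lemma \ref{holder} with $t_1=1$, we see that $u(t)$ converges uniformly to a H\"older continuous function $u_\infty$, and that
$$\|u(t)-u_\infty\|_\infty\le Ce^{-\lambda t}\quad\mbox{for }t>0,\qquad\lambda:=\frac12\min\{1,\beta\lambda_0\}.$$
Lemmas \ref{decay} and \ref{rough} give $\|v(t)\|_{W^{1,\infty}(\Om)}\le Ce^{-\lambda_0t}$.

The difference $\zeta:=w-w_\infty$ solves $\zeta_t=\Delta\zeta-\zeta+(u-u_\infty)$ with $\partial_\nu\zeta=0$. Since $\lambda<1$,
$$\|\zeta(t)\|_\infty\le Ce^{-t}+C\int_0^te^{-(t-s)}e^{-\lambda s}\,ds\le Ce^{-\lambda t}.$$
The variation-of-constants formula started at $(t-1)_+$ and \eqref{semi} then give the same bound for $\nabla\zeta$.

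Finally, let $u_0\in C^0(\Ob)$ be nonconstant, and apply Theorem \ref{th2} with $\varrho:=\frac13(\max u_0-\min u_0)$. If $\io v_0\le\delta$, then $\|u_\infty-u_0\|_\infty\le\varrho$, so that $\max u_\infty-\min u_\infty\ge\varrho>0$. Since $u_\infty=-\Delta w_\infty+w_\infty$, the function $w_\infty$ is not constant either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
H.W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z., 183(1983), 311--341.

\bibitem{Amann}
H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math., 133(1993), 9--126.

\bibitem{DHW}
X. De-ji, A. Huang and Y. Wang, Stabilization of arbitrary structures in a three-dimensional doubly degenerate nutrient taxis system, arXiv:2601.12218.

\bibitem{EI}
S.D. Eidel'man and S.D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc., 23(1970), 179--242.

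\bibitem{FT}
A. Friedman and J.I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, J. Math. Anal. Appl., 272(2002), 138--163.

\bibitem{Fuest}
M. Fuest, Analysis of a chemotaxis model with indirect signal absorption, J. Differ. Equ., 267(2019), 4778--4806.

\bibitem{Hamilton}
R.S. Hamilton, A matrix Harnack estimate for the heat equation, Comm. Anal. Geom., 1(1993), 113--126.

\bibitem{HDLW}
A. Huang, X. De-ji, J. Li and Y. Wang, Spatial inhomogeneity for a three-dimensional doubly degenerate nutrient system with indirect consumption, arXiv:2609.02607.

\bibitem{Kawasaki}
K. Kawasaki, A. Mochizuki, M. Matsushita, T. Umeda and N. Shigesada, Modeling spatio-temporal patterns generated by Bacillus subtilis, J. Theor. Biol., 188(1997), 177--185.

\bibitem{LSU}
O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, RI, 1968.

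\bibitem{Le}
M. Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.

\bibitem{Leyva}
J.F. Leyva, C. M\'alaga and R.G. Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with nonlinear degenerate cross diffusion, Phys. A, 392(2013), 5644--5662.

\bibitem{Li}
G. Li, Large-data global existence in a higher-dimensional doubly degenerate nutrient system, J. Differ. Equ., 329(2022), 318--347.

\bibitem{LiWinkler}
G. Li and M. Winkler, Nonnegative solutions to a doubly degenerate nutrient taxis system, Commun. Pure Appl. Anal., 21(2022), 687--704.

\bibitem{MS}
N. Mizoguchi and Ph. Souplet, Nondegeneracy of blow-up points for the parabolic Keller--Segel system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 31(2014), 851--875.

\bibitem{PV}
M.M. Porzio and V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, J. Differ. Equ., 103(1993), 146--178.

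\bibitem{SWY}
F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{WTAMS}
M. Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, Trans. Amer. Math. Soc., 374(2021), 219--268.

\bibitem{WNARWA}
M. Winkler, Small-signal solutions of a two-dimensional doubly degenerate taxis system modeling bacterial motion in nutrient-poor environments, Nonlinear Anal. Real World Appl., 63(2022), 103407.

\bibitem{WJDE}
M. Winkler, $L^\infty$ bounds in a two-dimensional doubly degenerate nutrient taxis system with general cross-diffusive flux, J. Differ. Equ., 400(2024), 423--456.

\bibitem{WUnique}
M. Winkler, Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system, arXiv:2610.36117.

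\bibitem{ZhangLi}
Z. Zhang and Y. Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, arXiv:2405.20637.

\end{thebibliography}
\end{document}
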